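\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\su}{\subseteq}
\newcommand{\sq}{\sqsubseteq}
\newcommand{\sm}{\setminus}
\newcommand{\rest}{{\restriction}}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\PP}{\mathbb P}
\newcommand{\Li}{\chi_\ell}
\newcommand{\col}{\operatorname{Col}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\lng}{\langle}
\newcommand{\rng}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Exact lower bounds]{Exact lower bounds on coloring numbers from almost disjoint ladder systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
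Let $1\le m<\omega$. We prove that the bound ``for every infinite $\ka$, a graph with list-chromatic number at most $\ka$ has coloring number at most $\beth_m(\ka)$'' is a theorem of ZFC if and only if ZFC refutes the existence of a stationary system of sets of size $\beth_m(\ka)$ with pairwise intersections of size $<\ka$. This removes the losses in a reduction of Shelah, who needs $2m+1$ exponentials to defeat $m$ of them.

As an application, relative to a supercompact cardinal, a graph with regular list-chromatic number $\ka$ can have coloring number $(2^\ka)^+$. So the upper bound known under the Singular Cardinals Hypothesis is optimal. Whether Kojman's ZFC bound $\beth_\omega(\ka)$ is optimal remains open.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{list-chromatic number} $\Li(G)$ of a graph $G$ is the least cardinal $\ka$ such that, whenever each vertex is given a list of $\ka$ colors, $G$ has a proper coloring from the lists. The \emph{coloring number} $\col(G)$ is the least $\ka$ for which the vertices can be well-ordered so that each has fewer than $\ka$ earlier neighbors. Greedy coloring shows that $\Li(G)\le\col(G)$.

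In the other direction, Alon \cite{A} bounded $\col(G)$ by a single exponential in $\Li(G)$ for finite graphs. Suppose that $\Li(G)=\ka$ is infinite. Kojman \cite{koj} deduced $\col(G)\le\beth_\omega(\ka)$ from Shelah's Revised GCH theorem \cite{sh460}. He obtained $\col(G)\le(2^\ka)^+$ from consequences of the Singular Cardinals Hypothesis (SCH); under the GCH this goes back to Erd\H os and Hajnal \cite{eh}. Komj\'ath \cite{kom} lowered the GCH bound to $2^\ka$ and showed, using Martin's Axiom, that $2^\ka$ can be needed. Usuba \cite{us} proved that $\col(G)=\ka$ if diamond holds on all stationary sets. To our knowledge, no model with $\col(G)>2^\ka$ was known.

Shelah \cite{sh1052} connected the problem with cardinal arithmetic. Call a family of sets a \emph{$\ka$-family} if any two of its members have fewer than $\ka$ elements in common. His main theorem \cite[Theorem 2.1]{sh1052} assumes that $\ka<\theta=\theta^{<\ka}$ and that there is a $\ka$-family of $\Upsilon^+$ subsets of some cardinal $\Upsilon$, each of size $\beth_{2\ell+1}(\theta)$. It yields a forcing extension containing a graph with list-chromatic number $\theta$ and coloring number $>\beth_\ell(\theta)$. He remarks that the relation between $2\ell+1$ and $\ell$ can probably be improved.

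We prove the following.
\begin{enumerate}
\item From the same hypothesis one gets list-chromatic number $\ka$ and coloring number $>\beth_{2\ell+1}(\theta)$. No exponential is lost, and $\ka$ may be any infinite cardinal.
\item The family may be replaced by a weaker object, a ladder system, and then the hypothesis is also necessary.
\item Relative to a supercompact cardinal, $\col(G)=(2^{\Li(G)})^+$ is consistent with the SCH, for any regular value of $\Li(G)$ below the supercompact. Some large cardinal assumption is needed for this.
\end{enumerate}

\subsection{The reduction}

\begin{definition}\label{ladder}
Let $\ka\le\pa$ be infinite cardinals. A \emph{$(\ka,\pa)$-system on $\la$} is a sequence $\lng A_\delta:\delta\in S\rng$ such that
\begin{enumerate}
\item[(a)] $\la>\pa$ is regular and $S\su\la$ is stationary;
\item[(b)] $A_\delta\su\delta$ and $|A_\delta|=\pa$;
\item[(c)] $|A_\delta\cap A_\varepsilon|<\ka$ for $\delta\neq\varepsilon$.
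\end{enumerate}
The ladder $A_\delta$ need not be cofinal in $\delta$.
\end{definition}

For $1\le m<\omega$, consider the following statement. Quantified over $\ka$, it is the statement $\oplus^2_m$ of \cite{sh1052}.
\begin{itemize}
\item[$\oplus_m(\ka)$] For every cardinal $\Upsilon$, every $\ka$-family $\mathcal A\su[\Upsilon]^{\beth_m(\ka)}$ has size at most $\Upsilon$.
\end{itemize}

\begin{conclusion}\label{main}
Let $\ka$ be infinite and $1\le m<\omega$.
\begin{enumerate}
\item If there is no $(\ka,\beth_m(\ka))$-system, then $\Li(G)\le\ka$ implies $\col(G)\le\beth_m(\ka)$ for every graph $G$.
\item If there is such a system, then some forcing extension with no new $\beth_{m-1}(\ka)$-sequences of ordinals satisfies: there is a graph $G$ with $\Li(G)=\ka$ and $\col(G)>\beth_m(\ka)$.
\item If $\oplus_m(\ka)$ fails, then there is a $(\ka,\beth_m(\ka))$-system. If $\oplus_m(\ka)$ holds, then $\Li(G)\le\ka$ implies $\col(G)\le\beth_m(\ka)^+$.
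\end{enumerate}
\end{conclusion}

By (1) and (2), for each $m$, ZFC proves the bound $\beth_m(\ka)$ if and only if it refutes the existence of $(\ka,\beth_m(\ka))$-systems. By (3), a ZFC proof of the bound $\beth_m(\ka)$ gives a proof of $\oplus^2_m$, and $\oplus^2_m$ gives the bound back up to one successor cardinal. That successor cannot be removed when $m=1$; see Theorem \ref{super} and Claim \ref{upper}.

The new content is in (2). Part (1) and the second half of (3) are refinements of the final claim of \cite{sh1052}.

As in \cite{sh1052}, we force with small partial list colorings; a $\sigma$-distributive forcing for countable list-chromatic number is also constructed in \cite{us}. Shelah colors a fixed graph, and uses a tower of forcing axioms to deal with its small subgraphs. This tower is what costs the exponentials. We let the graph itself be a generic subgraph of the given one, added together with the colorings. Its small subgraphs then have coloring number at most $\ka$ by design. Moreover, two conditions can be amalgamated without putting edges between their new parts, which gives the chain condition. We use the familiar device of proving closure for a whole iteration rather than for its individual steps.

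\subsection{Is the $\beth_\omega$ bound optimal?}

We do not decide this. By Conclusion \ref{main}, no $\beth_m(\ka)$ is a ZFC bound exactly when $(\ka,\beth_m(\ka))$-systems are consistent for every $m$. For $m=1$ such systems were constructed from a supercompact cardinal by Hajnal, Juh\'asz and Shelah \cite{hjs1,hjs2}, and this gives Theorem \ref{super}.

For $m\ge2$ we know neither a construction nor a refutation. A system at level $m\geq 2$ contradicts $\oplus_{m-1}(\ka)$ and the SCH (Claims \ref{press} and \ref{upper}), so it lies within the pcf problems discussed in \cite{sh1052}.

\section{Proofs}

We write $K(\ka,\sigma)$ for the complete bipartite graph with sides of sizes $\ka$ and $\sigma$. A graph \emph{omits} it if it has no such subgraph.

In forcing, $q\ge p$ means that $q$ is stronger than $p$. Consider the game of length $\pa$ in which two players build an increasing sequence of conditions, Odd moving at odd stages and Even at the others, including limits. A forcing notion is \emph{$\pa$-strategically closed} if Even has a strategy that allows a move at all of his stages below $\pa$. Such a forcing adds no sequences of ordinals of length $<\pa$.

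\begin{theorem}\label{force}
Suppose that $\aleph_0\le\ka<\pa=\pa^{<\pa}$, and that $H$ is a graph which omits $K(\ka,\pa^+)$ and has $\col(H)>\pa$. Then there is a $\pa$-strategically closed, $\pa^+$-c.c.\ forcing notion of size at most $(2^{|H|})^+$ which adds a spanning subgraph $G$ of $H$ such that, in the extension,
\[
\Li(G)\le\ka\qquad\text{and}\qquad \col(G)=\col(H)^{\mathbf V}.
\]
\end{theorem}

Such a forcing preserves cardinals, cofinalities and the values $2^\theta$ for $\theta<\pa$. It is necessary to pass to a subgraph, since $H$ may contain $K(\ka,2^\ka)$.

\begin{theorem}\label{equiv}
For $\aleph_0\le\ka<\pa=\pa^{<\pa}$ the following are equivalent.
\begin{enumerate}
\item[(A)] There is a $(\ka,\pa)$-system.
\item[(B)] Some graph $H$ with $\col(H)>\pa$ omits $K(\ka,\pa^+)$.
\item[(C)] Some $\pa$-strategically closed forcing notion forces that there is a graph $G$ with $\Li(G)\le\ka$ and $\col(G)>\pa$.
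\end{enumerate}
\end{theorem}

\begin{theorem}\label{super}
Assume the GCH, and let $\ka$ be an infinite regular cardinal below a supercompact cardinal. In some forcing extension with no new sequences of ordinals of length $<\ka$, the SCH holds, $2^\ka=\ka^+$, and there is a graph $G$ with
\[
\Li(G)=\ka\qquad\text{and}\qquad\col(G)=(2^\ka)^+.
\]
\end{theorem}

\noindent\textbf{Convention}: From now on $\ka$ is a fixed infinite cardinal.

\medskip

We start with a known description of large coloring number; see \cite{kom,bckr,us}. It rests on Shelah's singular compactness theorem \cite{sh52}: if $\sigma$ is infinite, $|H|$ is singular, and all subgraphs of $H$ of smaller size have coloring number $\le\sigma$, then $\col(H)\le\sigma$.

\begin{definition}
Let $\sigma$ be an infinite cardinal. A \emph{$\sigma$-obstruction} in $H$ consists of a set of vertices identified with a regular cardinal $\la>\sigma$, a stationary $S\su\la$, and, for $\delta\in S$, pairwise distinct vertices $y_\delta\in\la\sm\delta$ and sets $A_\delta\in[\delta]^\sigma$ of neighbors of $y_\delta$.
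\end{definition}

\begin{claim}\label{obs}
$\col(H)>\sigma$ if and only if $H$ has a $\sigma$-obstruction.
\end{claim}

\begin{proof}
Suppose that $H$ has an obstruction and that a well-ordering witnesses $\col(H)\le\sigma$. Let $F(v)$ be the set of earlier neighbors of $v$. Choose $\delta\in S$ with $F(\alpha)\cap\la\su\delta$ for all $\alpha<\delta$. No $\alpha\in A_\delta$ has $y_\delta\in F(\alpha)$. Hence $A_\delta\su F(y_\delta)$, although $|F(y_\delta)|<\sigma$.

Conversely, take a subgraph of least size $\la$ with coloring number $>\sigma$, and identify its vertex set with $\la$. Then $\la>\sigma$, and $\la$ is regular by singular compactness. Let $S_0$ be the set of $\delta<\la$ such that some $y_\delta\in\la\sm\delta$ has at least $\sigma$ neighbors in $\delta$.

Suppose a club containing $0$ misses $S_0$. Each interval between consecutive points of the club spans a graph with coloring number $\le\sigma$. Concatenating the witnessing orders gives coloring number $\le\sigma$ for the whole subgraph, a contradiction. So $S_0$ is stationary. Let $S$ consist of those $\delta\in S_0$ with $y_\varepsilon<\delta$ for all $\varepsilon\in S_0\cap\delta$.
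\end{proof}

\begin{claim}\label{trans}
Let $\pa>\ka$.
\begin{enumerate}
\item If there is a $(\ka,\pa)$-system on $\la$, then some bipartite graph $H$ of size $\la$ omits $K(\ka,\pa^+)$ and has $\col(H)=\pa^+$.
\item If $\pa^\ka=\pa$, $H$ omits $K(\ka,\pa^+)$ and $\col(H)>\pa$, then there is a $(\ka,\pa)$-system.
\item If $\pa^\ka=\pa$, $\Li(H)\le\ka$ and $\col(H)>\pa$, then there is a $(\ka,\pa)$-system.
\end{enumerate}
\end{claim}

\begin{proof}
(1) The vertex set is $\la$. For limit $\delta\in S$ and $\alpha\in A_\delta$, join the odd ordinal $\delta+1$ to the even ordinal $2\cdot\alpha<\delta$. This is a $\pa$-obstruction, so $\col(H)>\pa$. Listing the even ordinals first shows that $\col(H)\le\pa^+$. Two odd vertices have fewer than $\ka$ common neighbors, so $H$ omits $K(\ka,\pa^+)$.

(2) Take a $\pa$-obstruction. As the $y_\delta$ are distinct, each set of size $\ka$ is contained in $A_\delta$ for at most $\pa$ many $\delta$. Join distinct $\delta,\varepsilon\in S$ if $|A_\delta\cap A_\varepsilon|\ge\ka$. This auxiliary graph has degrees at most $\pa^\ka\cdot\pa=\pa$, so its components have size at most $\pa$. Therefore $S$ is a union of $\pa$ independent sets. One of them is stationary and indexes a $(\ka,\pa)$-system.

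(3) We have $\Li(K(\ka,2^\ka))>\ka$: give the $\ka$ vertices of one side pairwise disjoint lists of size $\ka$, and use all transversals of these lists as the lists on the other side. Since $2^\ka\le\pa$, part (2) applies.
\end{proof}

We now build the forcing. Until the end of the proof of Theorem \ref{force}, fix $\pa$ and $H$ as in that theorem. Note that $\pa$ is regular and uncountable. Let $W$ be the vertex set of $H$, let $\la=|W|>\pa$, and let $\Lambda=(2^\la)^+$.

\begin{definition}
\begin{enumerate}
\item A \emph{piece} is a subgraph $g$ of $H$, not necessarily induced, whose vertex set $X(g)$ has size $<\pa$.
\item For pieces $g,h$, write $g\sq h$ if $g$ is an induced subgraph of $h$ and $X(h)\sm X(g)$ can be well-ordered so that each of its members has fewer than $\ka$ neighbors in $h$ among its predecessors and the vertices of $g$. In particular, $\emptyset\sq h$ means that $\col(h)\le\ka$.
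\item A \emph{list function} is a map $L:W\times\ka\to\la$ such that each $L(v,\cdot)$ is injective. A map $c:X(g)\to\ka$ is \emph{$L$-proper on $g$} if $L(v,c(v))\ne L(w,c(w))$ for every edge $\{v,w\}$ of $g$.
\end{enumerate}
\end{definition}

Up to renaming colors, every assignment of lists of size $\ka$ to $W$ is given by a list function.

\begin{claim}\label{free}
\begin{enumerate}
\item The relation $\sq$ is transitive.
\item If $\lng g_\xi:\xi<\eta\rng$ is $\sq$-increasing and continuous, where $\eta<\pa$ is a limit ordinal, then its union $g$ is a piece and $g_\xi\sq g$ for all $\xi<\eta$.
\item If $g\sq h$, then every $L$-proper map on $g$ extends to an $L$-proper map on $h$.
\end{enumerate}
\end{claim}

\begin{proof}
For (1), concatenate the two well-orderings. For (2), continuity implies that $X(g)\sm X(g_\xi)$ is the union of the sets $X(g_{\zeta+1})\sm X(g_\zeta)$ for $\xi\le\zeta<\eta$. Concatenate their well-orderings, noting that each $g_\zeta$ is induced in $g$. For (3), color along the well-ordering. At each vertex, fewer than $\ka$ of its $\ka$ colors are excluded.
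\end{proof}

\begin{definition}\label{iter}
We define forcing notions $\PP_\alpha$ by recursion on $\alpha\le\Lambda$. The definition uses, for each $i<\alpha$, a $\PP_i$-name $\dot L_i$ for a list function; these names are arbitrary for now. A condition in $\PP_\alpha$ is a pair $p=(g^p,\lng c^p_i:i\in u^p\rng)$ such that:
\begin{enumerate}
\item[(a)] $g^p$ is a piece and $\emptyset\sq g^p$; we write $X^p=X(g^p)$;
\item[(b)] $u^p\in[\alpha]^{<\pa}$, and $c^p_i:X^p\to\ka$ for $i\in u^p$;
\item[(c)] for every $i\in u^p$, the restriction $p\rest i=(g^p,\lng c^p_j:j\in u^p\cap i\rng)$ belongs to $\PP_i$ and forces that $c^p_i$ is $\dot L_i$-proper on $g^p$.
\end{enumerate}
Let $p\le q$ if $g^p\sq g^q$, $u^p\su u^q$, and $c^p_i\su c^q_i$ for all $i\in u^p$.
\end{definition}

For $\beta\le\alpha$ we have $\PP_\beta\su\PP_\alpha$, and restriction is an order-preserving map from $\PP_\alpha$ to $\PP_\beta$. The \emph{union} of an increasing sequence of conditions is formed by taking unions of the pieces, of the supports $u^p$, and of the maps $c_i^p$ for each $i$. A sequence is \emph{continuous} if each term with limit index is the union of the earlier terms.

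\begin{claim}\label{closed}
Let $\alpha\le\Lambda$.
\begin{enumerate}
\item The union of a continuous increasing sequence in $\PP_\alpha$ of limit length $<\pa$ is a condition and an upper bound of the sequence.
\item $\PP_\alpha$ is $\pa$-strategically closed.
\item If $\alpha<\Lambda$, then every $p\in\PP_\alpha$ has an extension $q\in\PP_\alpha$ which decides $\dot L_\alpha\rest(X^q\times\ka)$.
\end{enumerate}
\end{claim}

\begin{proof}
(1) Let $p$ be the union of $\lng p_\xi:\xi<\eta\rng$. Clauses (a) and (b) hold by Claim \ref{free} and the regularity of $\pa$. We check clause (c) by induction on $i\in u^p$. By the induction hypothesis $p\rest i\in\PP_i$, and it extends every $p_\xi\rest i$. Each edge of $g^p$ is an edge of some $g^{p_\xi}$ with $i\in u^{p_\xi}$. Hence $p\rest i$ forces that the two ends of this edge get different colors.

(2) Even repeats Odd's last move at successor stages and plays the union at limit stages.

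(3) By (2), we can choose $p=p_0\le p_1\le\cdots$ so that $p_{n+1}$ decides $\dot L_\alpha\rest(X^{p_n}\times\ka)$. Let $q$ be the union.
\end{proof}

Enlarging the piece of a condition requires enlarging all of its colorings. The next lemma does this.

\begin{lemma}[Completion Lemma]\label{complete}
Let $\beta\le\alpha\le\Lambda$, $r\in\PP_\beta$ and $u\in[\alpha\sm\beta]^{<\pa}$. For $i\in u$ let $g_i\sq g^r$ and $d_i:X(g_i)\to\ka$. Say that a condition $s$ is \emph{correct below $i$} if $j\in u^s$ and $d_j\su c^s_j$ for all $j\in u\cap i$. Assume:
\begin{itemize}
\item[$(*)$] for each $i\in u$, every $s\in\PP_i$ which extends $r$ and is correct below $i$ forces that $d_i$ is $\dot L_i$-proper on $g_i$.
\end{itemize}
Then some $r^*\in\PP_\alpha$ extends $r$ and is correct below $\alpha$.
\end{lemma}

\begin{proof}
Enumerate $u$ increasingly as $\lng i_\xi:\xi<\eta\rng$, and put $i_\eta=\alpha$. We construct a continuous increasing sequence $\lng r_\xi:\xi\le\eta\rng$, starting with $r_0=r$, such that $r_\xi\in\PP_{i_\xi}$ is correct below $i_\xi$. At limit stages we take the union, using Claim \ref{closed}(1).

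Given $r_\xi$ with $\xi<\eta$, put $i=i_\xi$. Choose $q\ge r_\xi$ in $\PP_i$ which decides $\dot L_i\rest(X^q\times\ka)$, say to be $L$. By $(*)$, the map $d_i$ is $L$-proper on $g_i$. Since $g_i\sq g^r\sq g^q$, Claim \ref{free}(3) extends $d_i$ to an $L$-proper map $c$ on $g^q$. Obtain $r_{\xi+1}$ from $q$ by adding $i$ to the support, with coloring $c$. This is a condition in $\PP_{i+1}\su\PP_{i_{\xi+1}}$, and it is correct below $i_{\xi+1}$.

Finally let $r^*=r_\eta$.
\end{proof}

\begin{corollary}\label{dense}
Let $\beta\le\alpha\le\Lambda$ and $p\in\PP_\alpha$.
\begin{enumerate}
\item If $r\in\PP_\beta$ extends $p\rest\beta$, then $p$ and $r$ are compatible. Consequently $\PP_\beta$ is a complete suborder of $\PP_\alpha$.
\item If $g^p\sq h$, then some $q\ge p$ has $h\sq g^q$.
\item If $i<\alpha$, then some $q\ge p$ has $i\in u^q$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply Lemma \ref{complete} with $u=u^p\sm\beta$ and $(g_j,d_j)=(g^p,c^p_j)$. Any $s$ as in $(*)$ for $j\in u$ extends $p\rest j$, so $(*)$ holds. The resulting $r^*$ extends both $p$ and $r$. Also, if two members of $\PP_\beta$ have a common extension in $\PP_\alpha$, then its restriction is a common extension in $\PP_\beta$. So $\PP_\beta$ is a complete suborder.

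Part (2) is the case $\beta=0$, $r=(h,\emptyset)$ of (1).

For (3), assume $i\notin u^p$. Apply the lemma with $\beta=i$, $r=p\rest i$ and $u=\{i\}\cup(u^p\sm i)$. Take $g_i$ and $d_i$ empty, and take the other pairs as in (1).
\end{proof}

The assumption that $H$ omits $K(\ka,\pa^+)$ is used only in the next claim.

\begin{claim}\label{cc}
Each $\PP_\alpha$ satisfies the $\pa^+$-c.c.
\end{claim}

\begin{proof}
Suppose that $\mathcal D\su\PP_\alpha$ is an antichain of size $\pa^+$. Let $\chi$ be a sufficiently large regular cardinal. Choose $M\prec(\mathcal H(\chi),\in)$ of size $\pa$, closed under sequences of length $<\pa$, with $\pa+1\su M$ and $H,\PP_\alpha,\mathcal D\in M$. Every member of $M$ of size at most $\pa$ is a subset of $M$.

\smallskip
$(*)_1$ \emph{Every $v\in W\sm M$ has fewer than $\ka$ neighbors in $M$, in the graph $H$.}

Otherwise let $x\su M$ consist of $\ka$ neighbors of $v$. Then $x\in M$. The set of common neighbors of $x$ belongs to $M$ and has size at most $\pa$. So it is a subset of $M$, and $v\in M$.

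\smallskip
Fix $p\in\mathcal D\sm M$. Let $R=X^p\cap M$ and $w=u^p\cap M$, and let $g$ be the subgraph of $g^p$ induced on $R$. Both $g$ and $\lng c^p_i\rest R:i\in w\rng$ belong to $M$.

\smallskip
$(*)_2$ $g\sq g^p$.

Take a well-ordering witnessing $\emptyset\sq g^p$ and restrict it to $X^p\sm R$. Each vertex there has fewer than $\ka$ earlier neighbors and, by $(*)_1$, fewer than $\ka$ neighbors in $R$.

\smallskip
By elementarity there is $q\in\mathcal D\cap M$ such that $g\sq g^q$, $w\su u^q$, and $c^p_i\rest R\su c^q_i$ for all $i\in w$. Since $X^q$ and $u^q$ are subsets of $M$, we have
\[
X^p\cap X^q=R\qquad\text{and}\qquad u^p\cap u^q=w.
\]
Let $h=g^p\cup g^q$, with no further edges.

\smallskip
$(*)_3$ $g^p\sq h$ \emph{and} $g^q\sq h$.

Both $g^p$ and $g^q$ induce $g$ on $R$, so both are induced subgraphs of $h$. A vertex of $X^q\sm R$ has the same neighbors in $h$ as in $g^q$. Hence a witness for $g\sq g^q$ also witnesses $g^p\sq h$. The other assertion follows in the same way from $(*)_2$.

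\smallskip
In particular $r=(h,\emptyset)\in\PP_0$. Apply Lemma \ref{complete} to $r$, with $\beta=0$, $u=u^p\cup u^q$ and
\[
(g_i,d_i)=
\begin{cases}
(g^p,c^p_i)& i\in u^p\sm w,\\
(g^q,c^q_i)& i\in u^q\sm w,\\
(h,c^p_i\cup c^q_i)& i\in w.
\end{cases}
\]
Any $s$ as in $(*)$ for $i$ extends both $p\rest i$ and $q\rest i$. Every edge of $h$ is an edge of $g^p$ or of $g^q$, so $(*)$ holds. The resulting $r^*$ extends both $p$ and $q$. As $q\in M$ and $p\notin M$, this contradicts the choice of $\mathcal D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{force}]
For $\beta<\Lambda$ we have $|\PP_\beta|\le2^\la$. By Claim \ref{cc} there are at most $2^\la$ nice $\PP_\beta$-names for subsets of $W\times\ka\times\la$. So the usual bookkeeping lets us choose the names $\dot L_i$ with the following property: for each such $\PP_\beta$-name $\tau$ there is $i\ge\beta$ such that $\dot L_i$ is forced to equal $\tau$ if $\tau$ is a list function.

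Let $\PP=\PP_\Lambda=\bigcup_{\beta<\Lambda}\PP_\beta$. It has size at most $\Lambda$, and is $\pa$-strategically closed and $\pa^+$-c.c. Let $\Gamma\su\PP$ be generic and put
\[
G=\bigcup_{p\in\Gamma}g^p .
\]
Adding an isolated vertex to a piece gives a $\sq$-extension. So by Corollary \ref{dense}(2), the vertex set of $G$ is $W$.

\smallskip
$(*)_1$ $\Li(G)\le\ka$.

Let $L\in\mathbf V[\Gamma]$ be a list function. By the chain condition and $\cf(\Lambda)>\la$, it has a nice $\PP_\beta$-name for some $\beta<\Lambda$. Hence $L$ is the value of some $\dot L_i$. By Corollary \ref{dense}, the map
\[
c=\bigcup\{c^p_i:p\in\Gamma,\ i\in u^p\}
\]
is defined on all of $W$. Each edge of $G$ belongs to some $g^p$ with $p\in\Gamma$ and $i\in u^p$. By Definition \ref{iter}(c), the coloring $v\mapsto L(v,c(v))$ is proper.

\smallskip
$(*)_2$ $\col(G)=\col(H)^{\mathbf V}$.

The inequality $\le$ is clear. Let $\sigma$ be a cardinal with $\pa\le\sigma<\col(H)^{\mathbf V}$. In $\mathbf V$, take a $\sigma$-obstruction $\lng y_\delta,A_\delta:\delta\in S\rng$ in $H$, on a regular cardinal $\la'>\sigma$. By the chain condition, $\la'$ remains regular and $S$ remains stationary.

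Fix $\delta\in S$ and, in $\mathbf V$, split $A_\delta$ into $\sigma$ disjoint sets of size $\pa$. Let $B$ be one of them, and let $p$ be any condition with $y_\delta\in X^p$. Pick $v\in B\sm X^p$. Adding to $g^p$ the vertex $v$ and the single edge $\{y_\delta,v\}$ gives a $\sq$-extension. By Corollary \ref{dense}(2) and genericity, $y_\delta$ has a neighbor in $G$ inside every such $B$.

Thus $y_\delta$ retains $\sigma$ neighbors in $A_\delta$. So $G$ has a $\sigma$-obstruction, and $\col(G)>\sigma$ by Claim \ref{obs}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
The implication (A)$\Rightarrow$(B) is Claim \ref{trans}(1), and (B)$\Rightarrow$(C) is Theorem \ref{force}.

Assume (C), and let $\mathbf V[\Gamma]$ be a corresponding extension. It satisfies $\pa^\ka=\pa$. By Claim \ref{trans}(3), it contains a $(\ka,\pa)$-system $\lng B_\delta:\delta\in S\rng$ on some $\la$, and $\la$ is regular in $\mathbf V$ as well.

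In $\mathbf V$, define $S_0\su\la$ and $\lng A_\delta:\delta\in S_0\rng$ by recursion. Put $\delta$ in $S_0$ if some $A\in[\delta]^\pa$ satisfies $|A\cap A_\varepsilon|<\ka$ for all $\varepsilon\in S_0\cap\delta$, and in that case let $A_\delta$ be such a set. If $S_0$ is stationary in $\mathbf V$, then (A) holds. Suppose instead that a club $C\in\mathbf V$ misses $S_0$. For $\delta\in C$ we then have, in $\mathbf V$:
\begin{itemize}
\item[$(*)_\delta$] every $B\in[\delta]^\pa$ has $|B\cap A_\varepsilon|\ge\ka$ for some $\varepsilon\in S_0\cap\delta$.
\end{itemize}

This remains true in $\mathbf V[\Gamma]$. Indeed, let $p$ force that $\dot b:\pa\to\delta$ is injective. Strategic closure gives an increasing sequence $\lng p_\xi:\xi<\pa\rng$ above $p$ in which $p_\xi$ decides $\dot b(\xi)$, say to be $b_\xi$. The $b_\xi$ are distinct, so by $(*)_\delta$ some $A_\varepsilon$ with $\varepsilon\in S_0\cap\delta$ contains $\ka$ of them. Since $\ka<\cf(\pa)$, a single $p_\xi$ forces that these $\ka$ points lie in the range of $\dot b$.

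Now work in $\mathbf V[\Gamma]$. For $\delta\in S\cap C$ choose $\varepsilon(\delta)\in S_0\cap\delta$ and $x_\delta\in[B_\delta\cap A_{\varepsilon(\delta)}]^\ka$. By Fodor's lemma, $\varepsilon(\delta)$ is constant on a stationary set. As $\pa^\ka<\la$, two of the sets $x_\delta$ coincide. This contradicts Definition \ref{ladder}(c).
\end{proof}

When the ladders have size $2^\theta$, no assumption on cardinal arithmetic is needed.

\begin{corollary}\label{power}
Suppose that $\theta\ge\ka$ and that there is a $(\ka,2^\theta)$-system. Then some forcing extension with no new $\theta$-sequences of ordinals satisfies: there is a bipartite graph $G$ with $\Li(G)\le\ka$ and $\col(G)>2^\theta$.
\end{corollary}

\begin{proof}
Let the system be on $\la$. First add one Cohen subset of $\theta^+$. This adds no $\theta$-sequences and forces $2^\theta=\theta^+$. The forcing has size $2^\theta<\la$, so it preserves the regularity of $\la$ and the stationarity of its subsets. Hence we now have a $(\ka,\pa)$-system for $\pa=\theta^+=\pa^{<\pa}$. Apply Claim \ref{trans}(1) and Theorem \ref{force}.
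\end{proof}

In Corollary \ref{power}, we can make the list-chromatic number exactly $\ka$ by adding a disjoint complete graph on $\ka$ vertices. A $\ka$-family of $\Upsilon^+$ members of $[\Upsilon]^\pa$, enumerated as $\lng A_\delta:\Upsilon\le\delta<\Upsilon^+\rng$, is a $(\ka,\pa)$-system on $\Upsilon^+$. So the corollary, with $\beth_{2\ell}(\theta)$ in place of $\theta$, gives the strengthening of \cite[Theorem 2.1]{sh1052} stated in the introduction.

\begin{proof}[Proof of Theorem \ref{super}]
We use the following result of Hajnal, Juh\'asz and Shelah. Under the hypotheses of the theorem there is a forcing extension $\mathbf V_1$, with no new sequences of length $<\ka$, in which the GCH holds and there is a $(\ka,\ka^+)$-system on $\la=\ka^{+\ka+1}$. This system is constructed in \cite[\S2]{hjs2}, in the proof of Theorem 1.3 there; the case $\ka=\aleph_0$ is from \cite{hjs1}.

In $\mathbf V_1$, the cardinal $\pa=\ka^+$ satisfies $\pa^{<\pa}=\pa$. Apply Claim \ref{trans}(1) and Theorem \ref{force}, and add a disjoint complete graph on $\ka$ vertices. We get a graph with list-chromatic number $\ka$ and coloring number $\ka^{++}$, in an extension of $\mathbf V_1$ with the same cofinalities and the same $\ka$-sequences. In particular $2^\ka=\ka^+$ there.

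It remains to check the SCH. Let $\mu$ be singular. If $\cf(\mu)\le\ka$, then $\mu^{\cf(\mu)}$ is still $\mu^+$. If $\cf(\mu)>\ka$, then $\mu>\la^{++}$. The forcing has size at most $\la^{++}$ and is $\ka^{++}$-c.c., so counting names gives $\mu^{\cf(\mu)}=\mu^+$ again.
\end{proof}

We end with the upper bounds, which show that these results are sharp.

\begin{claim}\label{press}
If $\ka\le\pa<\pa'$ and there is a $(\ka,\pa')$-system on $\la$, then for some cardinal $\Upsilon<\la$ there is a $\ka$-family $\mathcal A\su[\Upsilon]^\pa$ of size $\la$.
\end{claim}

\begin{proof}
The first $\pa$ elements of $A_\delta$ are bounded below $\delta$. By Fodor's lemma, one bound $\gamma<\la$ works for $\la$ many $\delta$. Take these initial segments, and let $\Upsilon=|\gamma|$.
\end{proof}

\begin{proof}[Proof of Conclusion \ref{main}]
Let $\pa=\beth_m(\ka)$, so that $\pa^\ka=\pa$. Part (1) is Claim \ref{trans}(3). Part (2) is Corollary \ref{power} for $\theta=\beth_{m-1}(\ka)$, with the remark following it. The first half of (3) was also noted there.

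For the second half, suppose that $\Li(G)\le\ka$ and $\col(G)>\pa^+$. Since $(\pa^+)^\ka=\pa^+$, Claim \ref{trans}(3) gives a $(\ka,\pa^+)$-system. By Claim \ref{press}, $\oplus_m(\ka)$ fails.
\end{proof}

The arguments for the last claim are of a standard kind; compare \cite{koj} for (1) and \cite{hjs1} for (2).

\begin{claim}\label{upper}
Assume the SCH, and let $\Li(G)\le\ka$.
\begin{enumerate}
\item The statement $\oplus_1(\ka)$ holds, and $\col(G)\le\max\{2^\ka,\ka^{++}\}$.
\item If also $\square_\mu$ holds for every singular $\mu$, then $\col(G)\le2^\ka$.
\end{enumerate}
\end{claim}

\begin{proof}
Under the SCH, if $\Upsilon>2^\ka$, then $\Upsilon^\ka=\Upsilon$ when $\cf(\Upsilon)>\ka$, and $\Upsilon^\ka=\Upsilon^+$ otherwise \cite[Theorem 5.22]{jech}.

(1) We first show that if $\la>2^\ka$ is regular and $\Upsilon<\la$, then no $\ka$-family in $[\Upsilon]^{\ka^+}$ has size $\la$. Let $\Upsilon$ be the least counterexample for $\la$. Choosing a subset of size $\ka$ from each member shows that $\Upsilon^\ka\ge\la$. Hence $\Upsilon>2^\ka$ and $\cf(\Upsilon)\le\ka$. So each member has $\ka^+$ elements below some point of a fixed cofinal subset of $\Upsilon$ of size $\le\ka$. One point works for $\la$ members, contradicting minimality.

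This gives $\oplus_1(\ka)$, by shrinking the members of a counterexample to size $\ka^+$. Now let $\pa=\max\{2^\ka,\ka^{++}\}$, so that $\pa^\ka=\pa>\ka^+$. By Claim \ref{press} and the previous paragraph, there is no $(\ka,\pa)$-system. Apply Claim \ref{trans}(3).

(2) Suppose that $\lng A_\delta:\delta\in S\rng$ is a $(\ka,2^\ka)$-system on $\la$. It suffices to find a set $K$ with $|K|^\ka<\la$ such that $|A_\delta\cap K|\ge\ka$ for $\la$ many $\delta$, since then two ladders share $\ka$ points.

If $\mu^\ka<\la$ for all $\mu<\la$, then Fodor's lemma gives such a $K$ which is an ordinal below $\la$. Otherwise $\la=\mu^+$ with $\cf(\mu)\le\ka$ and $\mu>2^\ka$, and $\rho^\ka<\mu$ for all $\rho<\mu$. Fix a $\square_\mu$-sequence $\lng C_\alpha\rng$ with all order types $<\mu$. Fix also injections $e_\beta:\beta\to\mu$ for $\beta<\la$, and cardinals $\mu_i<\mu$, for $i<\cf(\mu)$, cofinal in $\mu$. For limit $\alpha<\la$ put
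\[
K(\alpha,i)=\bigcup_{\beta\in C_\alpha}e_\beta^{-1}[\mu_i].
\]
Then $|K(\alpha,i)|<\mu$ and $\bigcup_iK(\alpha,i)=\alpha$.

For each limit $\delta\in S$ there are $\alpha<\delta$ and $i$ with $|A_\delta\cap K(\alpha,i)|\ge\ka$. If $\cf(\delta)\le\ka$, take for $\alpha$ the supremum of the first $\ka^+$ elements of $A_\delta$. If $\cf(\delta)>\ka$, choose $i$ and $\ka$ elements of $A_\delta\cap K(\delta,i)$. By coherence, they lie in $K(\alpha,i)$ for any sufficiently large limit point $\alpha<\delta$ of $C_\delta$. Fodor's lemma now fixes the pair $(\alpha,i)$ on a stationary set, and $K=K(\alpha,i)$ is as required.

So there is no $(\ka,2^\ka)$-system, and Claim \ref{trans}(3) applies.
\end{proof}

The graph of Theorem \ref{super} attains the bound in Claim \ref{upper}(1). By Jensen's covering theorem, the hypotheses of Claim \ref{upper}(2) hold if $0^\#$ does not exist. So the existence of a graph with infinite list-chromatic number and $\col(G)>2^{\Li(G)}$ implies that $0^\#$ exists.

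\end{document}
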